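# Rounding Strong Triadic Closure Labelings: A Short Proof by Counting Wedges

Claude

*Autonomous unpublished manuscript*

## Abstract

Veldt (2022) showed that a strong triadic closure labeling $F$ can be turned into a correlation clustering with at most $2|F|$ mistakes, by flipping the labeled pairs and running Pivot. The original proof goes through a general theorem on weighted instances with budgets. We give a self-contained proof consisting of one set identity and one double count. It covers cluster editing and cluster deletion, with random or deterministic pivots. It also shows that Veldt's randomized 6-approximation for cluster editing has worst-case ratio exactly 5, and it extends to a short proof of the $3/2$ bound of Adriaens and Tatti (2026).

## 1. Introduction

Correlation clustering asks for a partition of a graph that cuts few edges and encloses few non-edges (Bansal et al., 2004). Every partition errs somewhere on each induced two-edge path, or *open wedge*. A natural relaxation is therefore to label a set $F$ of node pairs that meets every open wedge. The main theorem of Veldt (2022, Theorems 4.1 and 4.4) says that this relaxation loses at most a factor of two: after flipping the pairs in $F$, the Pivot algorithm makes at most $2|F|$ mistakes in expectation, and it can be derandomized. This paper gives a simpler proof of that theorem.

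*Budget arguments.* Veldt's proof assigns two weights and a budget to every pair and applies Theorem 3.1 of van Zuylen and Williamson (2009). That theorem has a hypothesis on pairs, checked separately for edges and non-edges of both graphs, and a hypothesis on wedges. Its own proof compares cost with budget in every round, over all the pairs that the round removes.

*Later analyses.* The closest work to ours is that of Balmaseda et al. (2024), who give a direct proof for cluster deletion. They compare the edges that Pivot cuts in the flipped graph with the non-edges that it encloses. This comparison does not bound the editing cost, because an enclosed non-edge may then be a mistake and a cut edge may be harmless. For editing, Adriaens and Tatti (2026) obtain the better factor $3/2$, using a different algorithm and a case analysis of triples.

**The present work: one count, with no weights or budgets.** We look only at the pairs on which Pivot contradicts the flipped graph, and sort them by whether they were flipped. A flipped one removes a mistake and an unflipped one adds a mistake. Every open wedge contains a flipped pair, so on average at most two mistakes are added for each one removed. We start with $|F|$ mistakes and can remove at most $|F|$, so we end with at most $2|F|$. This gives:

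- a complete proof of Veldt's theorem and its derandomization, using no outside result (Appendix A.1);
- the exact ratio 5 for Veldt's match-flip-pivot algorithm for cluster editing, which we have not seen stated elsewhere;
- short proofs of Veldt's linear programming guarantees and of the $3/2$ bound.

Several ingredients are borrowed. The symmetry among the three nodes of a wedge is due to Ailon et al. (2008), and choosing a pivot by averaging is due to van Zuylen and Williamson (2009). Veldt observed that $F$ also meets the wedges of the flipped graph. Our contribution is the accounting by flipped and unflipped pairs, which makes the budget theorem and the verification of its hypotheses unnecessary. For cluster deletion it specializes to the count of Balmaseda et al., and we claim no further simplification of that special case.

## 2. Preliminaries and Related Work

Let $G=(V,E)$ be a finite simple graph. A *pair* is a two-element subset of $V$, and $\triangle$ denotes symmetric difference.

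**Open wedges.** An open wedge is a set of three nodes spanning exactly two edges. It has three pairs: two edges and a non-edge.

### 2.1. Clustering Objectives

Given a partition of $V$, let $P$ be the set of pairs lying inside clusters. The *mistakes* are the pairs of $E\triangle P$, and $\mathrm{cost}=|E\triangle P|$.

**Cluster editing** minimizes the cost over all partitions. Its optimum is $\mathit{OPT}^{CE}$.

**Cluster deletion** minimizes the cost over partitions into cliques of $G$, where the mistakes are the deleted edges (Shamir et al., 2004). Its optimum is $\mathit{OPT}^{CD}$.

### 2.2. Labeling Objectives

The labeling problems come from the work of Sintos and Tsaparas (2014) on strong triadic closure (STC).

An **STC+ labeling** is a set $F$ of pairs containing at least one pair of every open wedge of $G$. In Veldt's notation, $F\cap E$ is the set $E_W$ of weak edges and $F\setminus E$ is the set $E'$ of added edges. An **STC labeling** is an STC+ labeling with $F\subseteq E$. The problems minSTC+ and minSTC ask for smallest labelings of these two kinds. Their optima are $\mathit{OPT}^{+}$ and $\mathit{OPT}^{STC}$.

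### 2.3. Connections Between Clustering and Labeling

No partition keeps both edges of an open wedge inside clusters while separating its non-edge. The mistakes of any partition therefore form an STC+ labeling, and those of a partition into cliques form an STC labeling. Hence

$$\mathit{OPT}^{+}\le \mathit{OPT}^{CE},\qquad \mathit{OPT}^{STC}\le \mathit{OPT}^{CD}.\tag{1}$$

Both inequalities can be strict. Cao and Xu (2026) give an example with ratio $10/9$ for editing, and Grüttemeier and Komusiewicz (2020) give one with ratio $8/7$ for deletion. Bengali and Veldt (2023) extend the rounding method to a family of weighted objectives.

## 3. Flip-Pivot Algorithms

We state the guarantees here and prove them in Appendix A.

### 3.1. The Pivoting Procedure

The procedure $\mathrm{Pivot}(H)$ maintains a set $U$ of unclustered nodes, initially $V$. While $U$ is nonempty, it selects a pivot $p\in U$ and removes the cluster consisting of $p$ and its $H$-neighbors in $U$. Pivots are uniformly random unless stated otherwise.

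A round *decides* the pairs of $U$ that meet the new cluster, so every pair is decided exactly once. The round *overturns* a decided pair if that pair is an edge of $H$ that is cut, or a non-edge of $H$ that is enclosed.

For a set $F$ of pairs, which we call *flipped*, let $\hat G=(V,\hat E)$ with $\hat E=E\triangle F$. When running $\mathrm{Pivot}(\hat G)$, we write $D=\hat E\triangle P$ for the set of overturned pairs. Mistakes and cost always refer to $G$.

### 3.2. Guarantees for Cluster Editing

The following is Veldt's main theorem, together with a sharper intermediate bound.

**Theorem 3.1.** *Let $F$ be an STC+ labeling of $G$. Then $\mathrm{Pivot}(\hat G)$ satisfies*

$$\mathbb E[\mathrm{cost}]\le |F|+\mathbb E|D\cap F|\le 2|F|.$$

*A deterministic polynomial-time choice of pivots gives the same inequalities without expectations.*

The remaining upper bounds in this section likewise hold in expectation for random pivots, and always for the deterministic choice.

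**Corollary 3.2.** *An $\alpha$-approximation for minSTC+ yields a $2\alpha$-approximation for cluster editing. Moreover, $\mathit{OPT}^{+}\le \mathit{OPT}^{CE}\le 2\,\mathit{OPT}^{+}$.*

Veldt proved a factor of 6 for the next algorithm.

> **Algorithm 1: MatchFlipPivotCE** (Veldt, 2022)
>
> 1. Find a maximal family $M$ of open wedges of $G$, no two of which share a pair.
> 2. Let $F$ consist of their $3|M|$ pairs.
> 3. Return $\mathrm{Pivot}(\hat G)$.

**Corollary 3.3.** *Algorithm 1 is a 5-approximation for cluster editing. With random pivots, no smaller constant is valid.*

### 3.3. Guarantees for Cluster Deletion

The deletion theorem needs only an additional feasibility check.

**Theorem 3.4.** *If $F$ is an STC labeling, then $\mathrm{Pivot}(\hat G)$ always returns cliques of $G$, and the number of deleted edges obeys the bounds of Theorem 3.1.*

Veldt's MatchFlipPivotCD takes a maximal edge-disjoint family $M$ of open wedges, flips their $2|M|$ edges, and runs Pivot. Balmaseda et al. (2024) improved its guarantee from 4 to 3, and we recover their bound.

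**Corollary 3.5.** *An $\alpha$-approximation for minSTC yields a $2\alpha$-approximation for cluster deletion, and $\mathit{OPT}^{STC}\le \mathit{OPT}^{CD}\le 2\,\mathit{OPT}^{STC}$. MatchFlipPivotCD is a 3-approximation.*

## 4. Further Rounding Algorithms

The same counting gives two more known guarantees. Neither is needed for Section 3.

### 4.1. Linear Programming Algorithms

A *fractional labeling* gives each pair $e$ a value $z_e\ge0$, so that the values on every open wedge of $G$ sum to at least 1. Write $z(S)=\sum_{e\in S}z_e$, and let $Z$ be the sum over all pairs.

**Theorem 4.1.** *Let $z$ be a fractional labeling, and let $F$ be any set of pairs on which $z_e\ge1/2$. Then $\mathrm{Pivot}(\hat G)$ has expected cost at most $4Z$.*

Veldt's LP algorithm for editing flips such a set for an optimal $z$, and so is a 4-approximation by (1). The original analysis uses a table of eight cases. For deletion, one optimizes over fractional labelings that vanish on non-edges and takes $F=\{e:z_e\ge1/2\}$. This set is an STC labeling, so the output is feasible by Theorem 3.4 and is again a 4-approximation.

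### 4.2. Pivoting in Both Graphs

Adriaens and Tatti (2026, Theorem 5.1) reach $\frac32|F|$ by randomizing how the pivot treats labeled pairs. We claim no novelty for the bound, this idea, or the probabilities below. Our observation is that one coin per round suffices. The analysis then needs only the open wedges of two fixed graphs.

> **Algorithm 2: Pivoting with one coin per round**
>
> Start with $U=V$, and repeat until $U$ is empty:
>
> 1. Choose $p\in U$ uniformly.
> 2. Independently, let $H=\hat G$ with probability $3/4$ and $H=G$ otherwise.
> 3. Remove $p$ and its $H$-neighbors in $U$ as a cluster.

**Theorem 4.2.** *For every STC+ labeling $F$, Algorithm 2 has expected cost at most $\frac32|F|$.*

Appendix B derandomizes both theorems.

## 5. Discussion and Open Questions

The factor 2 in Theorem 3.1 reflects the fact that an open wedge has at most two unflipped pairs for each flipped one. It is best possible for this algorithm. If $G=K_n$ and $F$ is a single edge, the cost is $n-1$ with probability $2/n$ and is zero otherwise.

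The largest ratio between the clustering and labeling optima lies in $[10/9,3/2]$ for editing and in $[8/7,2]$ for deletion. To our knowledge, neither value has been determined. Algorithm 2 does not apply to deletion, since a neighborhood in $G$ need not be a clique. Is there a second rule for forming cliques that can be mixed with $\mathrm{Pivot}(\hat G)$ in the same way?

## A. Proofs of the Rounding Guarantees

### A.1. Proof of Theorem 3.1

The set of mistakes is $E\triangle P=F\triangle\hat E\triangle P=F\triangle D$, so

$$\mathrm{cost}=|F|-|D\cap F|+|D\setminus F|.\tag{2}$$

Fix a round with unclustered set $U$, and let $D_p$ be the set of pairs it overturns if the pivot is $p$. No pair containing $p$ is overturned. Among the other pairs of $\hat G[U]$, a non-edge is overturned precisely when both ends are adjacent to $p$, and an edge precisely when exactly one end is. That is,

$$uv\in D_p\iff \{p,u,v\}\text{ is an open wedge of }\hat G[U].\tag{3}$$

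As $p$ ranges over $U$, each open wedge of $\hat G[U]$ thus contributes each of its three pairs once. At least one of the three is flipped, since otherwise the triple would be an open wedge of $G$ that $F$ misses. Therefore

$$\sum_{p\in U}|D_p\setminus F|\le 2\sum_{p\in U}|D_p\cap F|.\tag{4}$$

Whatever happened in earlier rounds, the inequality $|D_p\setminus F|\le2|D_p\cap F|$ then holds in expectation for a uniform pivot. It also holds outright for some pivot, which the deterministic rule finds by trying each. Summing over the rounds gives $|D\setminus F|\le2|D\cap F|$, in expectation or outright, respectively. Substituting into (2) proves the theorem. ∎

### A.2. Proof of Corollary 3.2

If $|F|\le\alpha\,\mathit{OPT}^{+}$, then $2|F|\le2\alpha\,\mathit{OPT}^{CE}$ by (1), and Theorem 3.1 gives the first claim. For the second, apply the theorem to a smallest labeling and use (1). ∎

### A.3. Proof of Corollary 3.3

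Maximality of $M$ makes $F$ an STC+ labeling. Every partition has a mistake in each wedge of $M$, and these mistakes are distinct, so $|M|\le\mathit{OPT}^{CE}$. For the algorithm's partition they lie in $F\cap(F\triangle D)=F\setminus D$. Hence $|D\cap F|\le2|M|$, and Theorem 3.1 gives the bound $3|M|+2|M|\le5\,\mathit{OPT}^{CE}$.

For tightness, take disjoint $n$-cliques $A$ and $B$ with $n\ge3$, joined by one edge $ab$ with $a\in A$ and $b\in B$. Then $\mathit{OPT}^{CE}=1$. Every open wedge contains $ab$, so $M$ consists of one wedge $\{a,b,c\}$, say with $c\in A$. Flipping removes $ab$ and $ac$ and adds $bc$.

The triple $\{a,b,c\}$ is not an open wedge of $\hat G$, so every open wedge of $\hat G$ has exactly one flipped pair. Thus (4) is always an equality, and $\mathbb E[\mathrm{cost}]=3+\mathbb E|D\cap F|$. With probability $1-O(1/n)$, the first two pivots avoid $a,b,c$. The output is then $\{A,B\}$, which overturns $ac$ and $bc$. The expected cost is therefore at least $5-O(1/n)$. ∎

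### A.4. Proof of Theorem 3.4

Since $\hat E=E\setminus F$, the pivot is joined to every other node of its cluster by an unflipped edge of $G$. Two such nodes are adjacent in $G$, since otherwise they would form with the pivot an open wedge that $F$ misses. The clusters are therefore cliques, and the cost bounded in Theorem 3.1 is the number of deleted edges. ∎

### A.5. Proof of Corollary 3.5

The first two claims follow from Theorem 3.4 and (1), as in A.2. In MatchFlipPivotCD, maximality makes $F$ an STC labeling. Every partition into cliques cuts an edge of each wedge in $M$. Hence $|M|\le\mathit{OPT}^{CD}$ and $|F\setminus D|\ge|M|$. It follows that $|F|+|D\cap F|\le3|M|\le3\,\mathit{OPT}^{CD}$. ∎

### A.6. Proof of Theorem 4.1

Let $y_e=1$ on $F$ and $y_e=z_e$ elsewhere. An open wedge of $\hat G$ either has a flipped pair or is an open wedge of $G$, so its $y$-values sum to at least 1. Equivalence (3), which holds for every graph, now gives

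$$\sum_{p\in U}|D_p|\le3\sum_{p\in U}y(D_p)\tag{5}$$

in every round. Thus $\mathbb E|D|\le3\,\mathbb E[y(D)]$. Since $\mathrm{cost}=|F\triangle D|=|F|+|D|-2|D\cap F|$ and $|F|\le2z(F)$, we obtain

$$\mathbb E[\mathrm{cost}]\le|F|+\mathbb E\big[\,|D\cap F|+3z(D\setminus F)\big]\le2|F|+3\big(Z-z(F)\big)\le4Z.\qquad∎$$

### A.7. Proof of Theorem 4.2

When a pair is decided, give it the score $2\cdot\mathbf 1[\text{mistake}]-3\cdot\mathbf 1[\text{flipped}]$. The scores total $2\,\mathrm{cost}-3|F|$, so it suffices to show that each round has nonpositive expected score, given $U$. A flipped pair scores at most $-1$. An unflipped pair scores $2$ if it is overturned relative to $H$, and $0$ otherwise. In particular, pairs containing the pivot score at most $0$.

We group the other pairs by the triple they form with the pivot. For a triple $T\subseteq U$ and $H\in\{G,\hat G\}$, let $s_H(T)$ be the sum over $p\in T$ of the score of $T\setminus\{p\}$ under the choice $(p,H)$. An undecided pair counts as $0$. The expected score of the round is at most

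$$\frac1{4|U|}\sum_T\big(s_G(T)+3s_{\hat G}(T)\big).$$

By (3) applied to $H$, we have $s_H(T)\le0$ unless $T$ is an open wedge of $H$. Such a wedge has a flipped pair, and each of its pairs is decided by the opposite pivot. If it has at least two flipped pairs, then $s_H(T)\le2-1-1=0$.

It remains to treat a triple with exactly one flipped pair $e$ that is an open wedge of one graph, and hence not of the other. The two graphs agree on the other two pairs, so the pivot opposite $e$ decides $e$ in the same way for both choices of $H$.

- If $T$ is an open wedge of $G$, then $e$ is a mistake. So $s_G(T)=2+2-1=3$ and $s_{\hat G}(T)=-1$.
- If $T$ is an open wedge of $\hat G$, then $e$ is not a mistake. So $s_{\hat G}(T)=2+2-3=1$ and $s_G(T)=-3$.

In both cases $s_G(T)+3s_{\hat G}(T)=0$. ∎

## B. Deterministic Pivot Rules

For Theorems 3.1 and 3.4, any pivot with $|D_p\setminus F|-2|D_p\cap F|\le0$ will do. By (3), this quantity is a sum over the surviving open wedges that contain $p$. Each wedge enters and leaves three such sums once, so the whole algorithm takes $O(|V|^3)$ time.

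In our notation, Veldt's deterministic rule minimizes $|D_p\setminus F|/|D_p\cap F|$, where we read $0/0$ as $0$ and a positive number over $0$ as infinite. The minimum is at most 2 by (4), so A.1 covers that rule as well.

For Theorem 4.1, choose a pivot with $|D_p|\le3y(D_p)$, which exists by (5). For Theorem 4.2, try all $2|U|$ choices of $(p,H)$ and take one of nonpositive score, which exists by A.7. Both rules run in polynomial time, and summing over the rounds gives the stated bounds without expectations.
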